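\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\def\A{{\cal A}}
\def\OO{{\cal O}}
\def\R{{\cal R}}
\def\Z{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\diag{{\rm diag}}
\def\Prob{{\rm Prob}}
\def\eps{\varepsilon}

\newenvironment{verif}[1][Proof]{\noindent{\it #1.}}
{\newline\mbox{\ }\hfill\rule{0.5em}{0.5em}\smallskip}

\begin{document}

\title{\bf Invariant measures for the action of $\GL_n(K)$ on adelic
matrices and the traces on the adele class space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
For a number field $K$ with adele ring $\A$ we find all ergodic
$\GL_n(K)$-invariant Radon measures on the space of $n\times l$
matrices over $\A$. Each of them comes either from a closed subgroup
or from a Bost-Connes measure with inverse temperature in the critical
interval. In particular, up to scalars, the only ergodic
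$K^*$-invariant Radon measures on $\A$ are the point mass at zero, the
counting measures on the orbits of ideles, and the measures
$\mu_\beta$, $\beta\in(0,1]$. This determines all densely defined
lower semicontinuous traces on $C_0(\A)\rtimes K^*$.
\end{abstract}

\bigskip\bigskip

The hardest part of the phase transition theorem of Bost and
Connes~\cite{BC} is a statement about measures on adeles.
Neshveyev~\cite{N1} derived it from the ergodicity of certain measures
on the finite adeles, indexed by $\beta\in(0,1]$, and observed that
the type III$_1$ property amounts to ergodicity after the real place
has been added. KMS-states have since been studied in the same spirit
for number fields~\cite{LLN2}, for the $\GL_2$-system of Connes and
Marcolli~\cite{CM,LLN1} and for its $\GL_n$ analogue~\cite{Sh}.
Ergodicity on the full adeles was proved for $\GL_2(\QQ)$ acting on
$2\times2$ matrices by Neshveyev~\cite{N2}, and for $K^*$ acting on
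$\A$ with its Haar measure by Lagarias and Neshveyev~\cite{LN}. In all
these results the measure is either given or assumed to scale in a
prescribed way. The adele class space $\A/K^*$ of Connes~\cite{C},
however, comes with no temperature, and one would like to know all the
measures it carries, that is, all traces on $C_0(\A)\rtimes K^*$. The
primitive ideals of this algebra are known~\cite{LR,BT}, but to our
knowledge its traces have not been determined even for $K=\QQ$.

We solve this problem for every number field, and more generally for
$\GL_n(K)$ acting on matrices of any size. The answer resembles the
theorems of Dani~\cite{D} and Ratner: the ergodic measures are of
algebraic origin, except for those built from the Bost-Connes
measures. So the KMS condition and the critical interval are
consequences of invariance alone. Several ideas of the proof are
borrowed. Hecke points were brought into the subject in~\cite{LLN1}.
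Exchanging one large prime for another is the usual way to compute
ratio sets of adelic product measures~\cite{B,N2,LN}; here it has to
be done without independence. The plan of showing that an ergodic
Radon measure is quasi-invariant under a commuting group comes from
the theory of skew products~\cite{ANSS,Sa}.

\bigskip

Fix a number field $K$. Its places are denoted by $v$, its finite
places by $p$. Let $\OO_p$ be the ring of integers of $K_p$, $\pi_p$ a
uniformizer, and $q_p$, or just $q$, the order of the residue field.
Absolute values have the standard normalization, and
$|a|=\prod_v|a_v|_v$ for $a\in\A^*$. The letter $S$ stands for a
finite set of places containing the infinite ones, $\OO_S$ is the ring
of $S$-integers, $K_S=\prod_{v\in S}K_v$ and
$\R^S=\prod_{p\notin S}\OO_p$. Put $G=\GL_n$ and $H=\SL_n$, and
regard $G(K_v)$ and $G(K_S)$ as subgroups of $G(\A)$. We write
$M_{n,l}$ for $n\times l$ matrices and $M_n$ for $M_{n,n}$. Groups act
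on matrices from the left unless stated otherwise.

A Radon measure is a Borel measure that is finite on compact sets. It
admits a strictly positive continuous integrable function, so almost
all of its conditional measures and ergodic components are again
Radon. Conditional measures inherit invariance under a countable group
acting along the fibres. For a Radon measure $\mu$ on $M_{n,l}(\A)$,
let $\mu_S$ be the image in $M_{n,l}(K_S)$ of its restriction to
$M_{n,l}(K_S)\times M_{n,l}(\R^S)$. Any compact set is a decreasing
intersection of sets $F_S\times M_{n,l}(\R^S)$ with $F_S$ compact.
Hence equalities and inequalities between Radon measures can be
checked on the measures $\mu_S$ for large $S$.

The number $\sigma_p(k)$ of sublattices of index $q^k$ in $\OO_p^n$ is
given by the classical formulas
\begin{equation}\label{esigma}
\sigma_p(k)=\prod_{i=1}^{n-1}\frac{q^{k+i}-1}{q^i-1},\qquad
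\sum_{k\ge0}\sigma_p(k)t^k=\prod_{i=0}^{n-1}(1-q^it)^{-1}.
\end{equation}
For $\beta>n-1$ define a Radon measure
$\mu_\beta=\otimes_v\mu_{\beta,v}$ on $M_n(\A)$, where $\mu_{\beta,v}$
is a multiple of $|\det x|_v^{\beta-n}dx$ and
$\mu_{\beta,p}(M_n(\OO_p))=1$. It is $G(K)$-invariant by the product
formula, and $\mu_n$ is a Haar measure. For $n=1$ and $K=\QQ$ its
finite part is the measure studied in~\cite{N1}. By (\ref{esigma}) we
have $\mu_{\beta,p}(G(\OO_p))=\prod_{i=0}^{n-1}(1-q^{i-\beta})$, so an
integral matrix is singular modulo $p$ with probability between
$q^{n-1-\beta}$ and $2q^{n-1-\beta}$. By independence, for $t\ge0$ and
$\mu_\beta$-a.e.\ $x$,
\begin{equation}\label{eexp}
\sum_{p\,:\,x_p\notin G(\OO_p)}q_p^{-t}<\infty\ \ \hbox{if and only
if}\ \ t>n-\beta.
\end{equation}

Now let
$$
\beta\in\{0,1,\dots,n-1\}\cup(n-1,n],\qquad r=\lceil\beta\rceil\le l,
$$
and let $s$ be an integer with $0\le s\le\beta$. Consider the
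$n\times l$ matrices
\begin{equation}\label{eslice}
\begin{pmatrix}1_s&b&0\\0&d&0\end{pmatrix},\qquad
b\in M_{s,r-s}(\A),\ \ d\in M_{n-s,r-s}(\A).
\end{equation}
Distribute $b$ according to a Haar measure. Independently, distribute
$d$ according to a Haar measure if $\beta$ is an integer, and
according to the measure $\mu_{\beta-s}$ on $M_{n-s}(\A)$ otherwise.
The subgroup $G_s(K)\subset G(K)$ fixing the first $s$ basis vectors
acts by
\begin{equation}\label{eaction}
(b,d)\mapsto(b+cd,\gamma d),\qquad c\in M_{s,n-s}(K),\ \
\gamma\in\GL_{n-s}(K),
\end{equation}
and preserves this measure. Let $\mu_{s,\beta}$ be the sum of its
translates over $G(K)/G_s(K)$. This is a $G(K)$-invariant measure, and
it is Radon because $M_{n,s}(K)$ is discrete in $M_{n,s}(\A)$. For
integral $\beta$ it is the Haar measure of the closed subgroup
$M_{n,s}(K)\times M_{n,r-s}(\A)\times\{0\}$, restricted to the
matrices whose first $s$ columns are independent.

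\medskip\noindent
{\sc Theorem.} {\it The non-zero ergodic $\GL_n(K)$-invariant Radon
measures on $M_{n,l}(\A)$ are exactly the positive multiples of the
right translates of the measures $\mu_{s,\beta}$ by elements of
$\GL_l(\A)$. The pair $(s,\beta)$ is determined by the measure.}

\medskip

The number $s$ will appear as the dimension of the space
$$
R(x)=K^n\cap x\A^l
$$
of rational vectors in the column span of $x$. Put
$$
X=\{x\in M_n(\A)\,|\,\det x_v\ne0\ \hbox{for all}\ v\},\qquad
X^\circ=\{x\in X\,|\,R(x)=0\},
$$
and let $X_S$ be the set of $x\in X$ that are integral outside $S$. If
$x\in X^\circ$ then $x\notin G(\A)$, so $\det x_p$ is a non-unit for
infinitely many $p$. A random proper subspace of ${\mathbb F}_q^n$
with $G({\mathbb F}_q)$-invariant distribution contains a given
non-zero vector with probability at most $1/2$. So the Borel-Cantelli
lemma shows that $R(x)=0$ a.e.\ for $\mu_\beta$ with $n-1<\beta\le n$,
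and also for the Haar measure on $M_{n,r}(\A)$ with $r<n$.

Most of the work concerns measures concentrated on $X^\circ$. We show
that they are $H(\A)$-invariant (Proposition~1), and then that the
ergodic ones have a temperature (Proposition~2). Besides strong
approximation for the additive group and for $H$, we use the following
three results. Let $Y=H(K)\backslash H(\A)$, with its invariant
probability measure $dy$. For a row $\xi\in K^n\setminus\{0\}$ and
$z\in G(\A)$ put $\|\xi z\|=\prod_v\|\xi z_v\|_v$, where $\|\cdot\|_v$
is the largest absolute value of a coordinate, and let
$\lambda(z)=\inf_\xi\|\xi z\|$.

\smallskip\noindent
(A) {\it Hecke's theorem.} For a suitable Haar measure on
$C_S=\A^*/K^*(\R^S)^*$ and every $\psi\in C_c(C_S)$,
$$
\sum_{p\notin S}\psi(c\pi_p)\frac{\log q_p}{q_p}\to\int_{C_S}\psi\ \
\hbox{as}\ \ c\in C_S,\ |c|\to\infty.
$$
This is the prime ideal theorem for Hecke characters
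(\cite[Ch.~XV, \S5]{La}, \cite[Section~3]{LN}) after partial
summation.

\smallskip\noindent
(B) {\it Reduction theory}~\cite{G}. Every element of $G(\A)$ has the
form $\gamma tg$, where $\gamma\in G(K)$, $g$ lies in a fixed compact
set, and $t=\diag(t_1,\dots,t_n)$ with real numbers
$t_1\ge\dots\ge t_n>0$ embedded diagonally at the infinite places. The
sets $\{\lambda\ge\eps\}\subset Y$, $\eps>0$, are compact.

\smallskip\noindent
(C) {\it Adelic mixing}~\cite[Corollary~1.12]{GMO}. If
$f_1,f_2\in L^2(Y)$ then $\int f_1(yg)f_2(y)dy\to\int f_1\int f_2$ as
$g\to\infty$ in $H(\A)$.

\bigskip

Until the end of the proof of Proposition~1 we assume $n\ge2$. For a
non-zero $\delta\in\OO_p$ of valuation $k$ let
$M_\delta=\{m\in M_n(\OO_p)\,|\,\det m=\delta\}$, with the probability
measure $dm$ induced by a Haar measure of $H(K_p)$. The map
$m\mapsto\OO_p^nm$ identifies $H(\OO_p)\backslash M_\delta$ with the
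set of sublattices of index $q^k$. Call $m$ {\it cyclic} if it lies in
$H(\OO_p)\diag(\delta,1,\dots,1)H(\OO_p)$. For $k\ge1$ the cyclic
matrices account for $q^{k(n-1)}(1-q^{-n})/(1-q^{-1})$ sublattices. So
by (\ref{esigma}), for every $k$,
\begin{equation}\label{ecyclic}
\Prob(m\ \hbox{is cyclic})\ge\prod_{i=2}^n(1-q^{-i})\ge1-2q^{-2}\ge1/2.
\end{equation}
For a random cyclic $m$ we have
$m^{-1}\OO_p^n=\OO_p^n+\OO_p\delta^{-1}w$, where $w$ is a uniformly
distributed primitive column. For every primitive row $e$,
\begin{equation}\label{eprim}
\Prob(|ew|_p\le t)\le t\ \ \hbox{for all}\ \ t>0.
\end{equation}

The first two lemmas concern Hecke points whose base point may lie far
out in the cusp. For a fixed base point equidistribution is due to
Clozel, Oh and Ullmo~\cite{COU}. Base points near the cusp of
$\SL_n(\RR)/\SL_n(\Z)$ are considered by Solan and
Yifrach~\cite[Section~5.1]{SY}. The last step in the proof of Lemma~2
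is Margulis' thickening argument, combined with non-escape of mass as
in~\cite{KM}.

\medskip\noindent
{\sc Lemma 1.} {\it There are $c>0$ and a compact set
$B=B_\infty\times\prod_p\OO_p^n\subset\A^n$ such that the following
holds for all $p$, all non-zero $\delta\in\OO_p$ and all $z\in G(\A)$
with $\det z=\delta$. If $m$ is a random cyclic element of $M_\delta$
and $0<\eps\le1$, then
$$
\Prob(\lambda(zm^{-1})<\eps)\le c\,\eps\,\#(K^n\cap zB).
$$}

\begin{verif}
For a primitive row $e$ we have $\|em^{-1}\|_p=\max(1,q^k|ew|_p)$.
Hence $\|\xi zm^{-1}\|\ge\|\xi z\|$, and by (\ref{eprim}) the
probability in question is at most
$$
\eps q^{-k}\sum_{K\xi\,:\,\|\xi z\|\le1}\|\xi z\|^{-1},
$$
the sum being over lines. Let $B_0$ be the product of the sets
$\OO_p^n$ and of large balls at the infinite places. The set
$\{a\in\A\,|\,a\xi z\in B_0\}$ is a parallelotope whose volume is a
large constant times $\|\xi z\|^{-1}$. By Minkowski's argument
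\cite[Ch.~V, \S1]{La} it contains at least $\|\xi z\|^{-1}$ elements
of $K^*$ whenever $\|\xi z\|\le1$. So the sum is at most
$\#(K^nz\cap B_0)$.

Choose a Schwartz-Bruhat function $\varphi\ge1_{B_0}$ whose Fourier
transform has compact support. Some positive integer multiple of this
support lies in a set $B$ of the required form. The Poisson formula
gives
$$
\#(K^nz\cap B_0)\le|\det z|^{-1}\sum_{\eta\in K^n}\hat\varphi(z^{-1}\eta)
\le q^k\|\hat\varphi\|_\infty\#(K^n\cap zB),
$$
which proves the lemma.
\end{verif}

\medskip\noindent
{\sc Lemma 2.} {\it Let $q_{p_j}\to\infty$, let
$\delta_j\in\OO_{p_j}$ be non-zero non-units, and let $z_j\in G(\A)$
have determinant $\delta_j$. Suppose that for every compact
$B'\subset\A^n$ we have $K^n\cap z_jB'\subset\{0\}$ for large $j$.
Then
$$
\int_{M_{\delta_j}}f(z_jm^{-1})dm\to\int_Yf\,dy\ \ \hbox{for all}\ \
f\in C_c(Y).
$$}

\begin{verif}
Let $\nu_j$ be the distribution of $z_jm^{-1}$ in $Y$. If $a\in H(\A)$
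and $a_{p_j}\in H(\OO_{p_j})$, then $m^{-1}a$ and $am^{-1}$ have the
same distribution, and this remains true if we restrict to cyclic $m$.
Apply Lemma~1 to $z_ja$ and use (\ref{ecyclic}). We find that the
sequence $\nu_j$ is tight and that every limit point $\nu$ satisfies
$$
\nu\{y\,|\,\lambda(ya)<\eps\}\le c\eps\ \ \hbox{for all}\ \
a\in H(\A),\ 0<\eps\le1.
$$
Thus the right translates of $\nu$ form a tight family. We may assume
that $\nu_j\to\nu$, and we have to show that $\nu=dy$.

Let $f$ be the sum of a constant and a function in $C_c(Y)$. Put
$T_jf(z)=\int f(zm^{-1})dm$. This is a function on
$Y_j=H(K)\backslash\{z\in G(\A)\,|\,\det z=\delta_j\}$. For $a\in
H(\A)$ integral at all finite places we have
$$
|T_jf(za)-T_jf(z)|\le\sup_y|f(ya)-f(y)|,
$$
so the functions $T_jf$ are uniformly equicontinuous. The space $Y_j$
is homogeneous under $H(\A)$, and the stabilizer of $z_j$ is the
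lattice $\Gamma_j=z_j^{-1}H(K)z_j$, whose covolume does not depend on
$j$. Write $z_j=\gamma_jt_jg_j$ as in (B). Then
$\Gamma_j=g_j^{-1}t_j^{-1}H(K)t_jg_j$. After passing to a subsequence,
$g_j\to g$ and one of two cases occurs.

In the first case all ratios of the entries of $t_j$ are bounded. Then
the lattices $\Gamma_j$ are uniformly discrete. Assume $\int f\,dy=0$.
With respect to the invariant probability measure on $Y_j$,
$$
\|T_jf\|_2^2=\iint\Big(\int_Yf(y)\overline{f(ymm'^{-1})}dy\Big)dm\,dm'.
$$
The element $mm'^{-1}\in H(K_{p_j})$ lies in $H(\OO_{p_j})$ with
probability at most $1/q_{p_j}$, and the sets
$H(K_{p_j})\setminus H(\OO_{p_j})$ go to infinity in $H(\A)$. So
$\|T_jf\|_2\to0$ by~(C). Equicontinuity and uniform discreteness give
$T_jf(z_j)\to0$. Hence $\nu=dy$.

In the second case $t_{j,s}/t_{j,s+1}\to\infty$ for some $s$. Let $N$
be the group of upper unipotent block matrices with diagonal blocks
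$1_s$ and $1_{n-s}$. Conjugation by $t_j^{-1}$ contracts $N$ at the
infinite places. Since $\A$ is the sum of $K$, any given open subgroup
of the finite adeles and a bounded set at infinity, every element of
$N(\A)$ is a limit of elements of $t_j^{-1}N(K)t_j$. So every
$u\in g^{-1}N(\A)g$ is a limit of elements of $\Gamma_j$, and
therefore $T_jf(z_ju)-T_jf(z_j)\to0$. This means that $\nu$ is
invariant under $g^{-1}N(\A)g$. Replacing $\nu$ by a translate, we may
assume that it is $N(\A)$-invariant.

Fix a finite place $p$. Let $f\in C_c(Y)$ be invariant under a proper
principal congruence subgroup $U$ of $H(\OO_p)$, and put
$a=\diag(\pi_p^{n-s}1_s,\pi_p^{-s}1_{n-s})$. We have $U=U^+U^-$, where
$U^+=U\cap N(K_p)$ and $U^-$ consists of the lower block triangular
elements of $U$, and $a^{-i}U^-a^i\subset U$ for $i\ge0$. Hence
$$
F_i(y):=\int_{U^+}f(yua^i)du=\int_Uf(yua^i)du.
$$
The second expression shows that the functions $F_i$ are
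equicontinuous and, by (C), converge weakly to the constant
$\int f\,dy$. So they converge to it uniformly on compact sets. Let
$\nu^{(i)}$ be the image of $\nu$ under $y\mapsto ya^{-i}$. These
measures are $N(K_p)$-invariant and form a tight family. Therefore
$\int f\,d\nu=\int F_i\,d\nu^{(i)}\to\int f\,dy$, and again $\nu=dy$.
\end{verif}

\medskip

Let now $\mu$ be an $H(K)$-invariant Radon measure on $M_n(\A)$
concentrated on $\{x\in X\,|\,\det x=\delta\}$ for a fixed adele
$\delta$. When working with a given $S$ we shall assume that
$\delta_v=1$ for $v\in S$. This is achieved by a right translation by
an element of $G(K_S)$, which commutes with the left action and does
not change $R(x)$. The group $\Gamma=H(\OO_S)$ is discrete in
$H(K_S)$, so $\mu$ induces a measure $\bar\mu$ on
$\Gamma\backslash X_S$. The map $x\mapsto x_S$ sends this space to
$\Gamma\backslash H(K_S)=Y/H(\R^S)$. We denote a compact subset of the
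latter and its preimage by the same letter. Such preimages have finite
measure.

For $p\notin S$, call the points $\Gamma\gamma x$ with
$\gamma\in H(\OO_{S\cup\{p\}})$ and $\gamma x\in X_S$ the
{\it $p$-class} of $\Gamma x$. Since $H(\OO_{S\cup\{p\}})$ is dense in
$H(K_p)$ and meets $H(\OO_p)$ in $\Gamma$, the map
$\gamma x\mapsto m=\gamma x_p$ identifies the $p$-class with
$H(\OO_p)\backslash M_{\delta_p}$. The image of $\gamma x$ in
$Y/H(\R^S)$ is $x_Sx_pm^{-1}$. The $p$-classes form a finite measure
preserving equivalence relation, so the operator $E_p$ of averaging
over them preserves integrals.

If $x_S$ stays in a compact set, then $x_Sx_pB\subset x_SB$ contains a
bounded number of rational points. So Lemma~1 and (\ref{ecyclic}) give
the following.

\smallskip\noindent
($*$) {\it For every compact $C\subset\Gamma\backslash H(K_S)$ there
is a compact $C'$ such that, for all $p\notin S$, any $p$-class
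meeting $C$ has at least a quarter of its points in $C'$.}

\smallskip

The next lemma says that a proper rational subspace can be attached to
$x$ equivariantly only inside $R(x)$. Let ${\cal G}$ be the countable
set of proper subspaces of the column space $K^n$.

\medskip\noindent
{\sc Lemma 3.} {\it Let $\mu$ be as above, and let $\tilde\mu$ be an
$H(K)$-invariant measure on $X\times{\cal G}$ with projection $\mu$.
Then $V\subset R(x)$ for $\tilde\mu$-a.e.\ $(x,V)$.}

\medskip
\begin{verif}
Fix $S$, and discard the pairs with $V=0$. The $p$-classes lift
bijectively to $\Gamma\backslash(X_S\times{\cal G})$, where they
preserve the measure induced by $\tilde\mu$. We denote this measure
again by $\bar\mu$. For $p\notin S$ define $i_p=i_p(x,V)\ge0$ by
$$
q^{i_p}=[V_p\cap\OO_p^n:V_p\cap x_p\OO_p^n],\qquad V_p=V\otimes K_p.
$$
If $i_p=0$ for all but finitely many $p$, then $x^{-1}\xi\in\A^n$ for
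every $\xi\in V$, that is, $V\subset R(x)$. We show that this happens
almost everywhere.

The subspace $U=x_p^{-1}V_p$ is constant on a $p$-class, and at the
point of the class given by $m$ we have
$q^{i_p}=[U\cap m^{-1}\OO_p^n:U\cap\OO_p^n]$. Choose a primitive row
$e$ annihilating $U$. If $m$ is cyclic and $i_p\ge i$, then
$\pi_p^{-i}w\in U+\OO_p^n$, whence $|ew|_p\le q^{-i}$. By
(\ref{ecyclic}) and (\ref{eprim}), in every $p$-class the proportion
of points with $i_p\ge1$ is at most $2/q$, and the proportion with
$i_p\ge2$ is at most $3/q^2$. For $C$ and $C'$ as in ($*$) we get
$$
\bar\mu(C\cap\{i_p\ge2\})\le12q^{-2}\bar\mu(C'),
$$
which is summable over $p$.

To treat the case $i_p=1$, let $\xi_V$ be the exterior product of a
basis of $V$, and put
$$
h(x,V)=\prod_{v\in S}\|x_v^{-1}\xi_V\|_v\prod_{p\notin S}\|\xi_V\|_p.
$$
This is a well-defined positive $\Gamma$-invariant function. Since
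$\|x_p^{-1}\xi_V\|_p=q^{i_p}\|\xi_V\|_p$, the product $q^{i_p}h$ is
constant on $p$-classes. Fix $L>1$ and let $q\ge16$. Consider a
$p$-class meeting
$$
D_p=C\cap\{i_p=1\}\cap\{L^{-1}\le h\le L\}.
$$
The proportion of its points that lie in $C'$ and have $i_p=0$ is at
least $1/4-2/q\ge1/8$, and at these points $q/L\le h\le qL$. Hence
$$
\bar\mu(D_p)\le\frac{16}{q}\,\bar\mu(C'\cap\{q/L\le h\le qL\}).
$$
For any $h>0$, the sum of $1/q_p$ over the places with
$h/L\le q_p\le hL$ is at most $[K:\QQ](1+2\log L)$. Therefore
$\sum_p\bar\mu(D_p)<\infty$. As $L$, $C$ and $S$ are arbitrary, the
Borel-Cantelli lemma completes the proof.
\end{verif}

\medskip\noindent
{\sc Proposition 1.} {\it Every $H(K)$-invariant Radon measure $\mu$
on $M_n(\A)$ that is concentrated on $X^\circ$ is $H(\A)$-invariant.}

\medskip
\begin{verif}
By disintegration we may assume that $\det x=\delta$ is constant. Let
$p_1,p_2,\dots$ be the infinitely many places at which $\delta_p$ is a
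non-unit of $\OO_p$. Put
$$
\Lambda_j(x)=K^n\cap x_{p_j}\OO_{p_j}^n,
$$
the intersection being taken in $K_{p_j}^n$. This is an
$H(K)$-equivariant map into the compact space $\Sigma$ of subsets of
$K^n$. Along a subsequence, the images of $\mu$ under
$x\mapsto(x,\Lambda_j(x))$ converge vaguely to an $H(K)$-invariant
measure $\tilde\mu$ on $M_n(\A)\times\Sigma$ with projection $\mu$.

The set $\Lambda_j(x)$ is a subgroup, and it is stable under any given
element of $K$ once $j$ is large. If $x\in X_S$ and $p_j\notin S$, it
does not contain all the standard basis vectors. Each of these
conditions is an intersection of countably many clopen conditions, and
so passes to the limit. Hence $\tilde\mu$ is concentrated on
$X\times{\cal G}$, and then on $X\times\{0\}$ by Lemma~3. Consequently
$\mu\{x\in Z\,|\,\xi\in\Lambda_j(x)\}\to0$ for every compact $Z$ and
every $\xi\ne0$. After passing to a further subsequence, for a.e.\ $x$
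each $\xi\ne0$ belongs to only finitely many of the sets
$\Lambda_j(x)$.

Fix $S$, take such a point $x\in X_S$ and put $z_j=x_Sx_{p_j}$. If
$B'\subset\A^n$ is compact, then for large $j$ the set $K^n\cap z_jB'$
lies in $\Lambda_j(x)$ and in a finite set independent of $j$. So
Lemma~2 applies. It shows that $E_{p_j}f\to0$ a.e.\ for every
$f\in C_c(\Gamma\backslash H(K_S))$ of mean zero. Let $C$ be the
support of $f$. By ($*$),
$$
\Big|\int f\,d\bar\mu\Big|\le\int|E_{p_j}f|\,d\bar\mu
\le4\int|E_{p_j}f|\,E_{p_j}1_{C'}\,d\bar\mu
=4\int_{C'}|E_{p_j}f|\,d\bar\mu\to0.
$$
So the image of $\bar\mu$ in $\Gamma\backslash H(K_S)$ is a multiple
of the invariant measure, and $\mu_S$ is a multiple of the Haar
measure of $H(K_S)$. In particular, $\mu_S$ is left invariant under
$H(K_S)$. Since every element of $H(\A)$ lies in
$H(K_S)\times H(\R^S)$ for large $S$, the result follows.
\end{verif}

\medskip

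From now on $n\ge1$ is arbitrary. For $n=1$ Proposition~1 is empty.

\medskip\noindent
{\sc Proposition 2.} {\it Every non-zero ergodic $G(K)$-invariant
Radon measure $\mu$ on $M_n(\A)$ that is concentrated on $X^\circ$ is
a multiple of $\mu_\beta$ for some $\beta\in(n-1,n]$.}

\medskip
\begin{verif}
By Proposition~1, $\mu$ is left invariant under all $g\in G(\A)$ with
$\det g\in K^*$. Each $\mu_S$ is an integral of Haar measures on
cosets of $H(K_S)$, and conjugation by $G(K_S)$ preserves the Haar
measure of the unimodular group $H(K_S)$. So the left and the right
translate of $\mu$ by any element of $G(\A)$ coincide. Hence $\mu$ is
also right invariant under all $g$ with $\det g\in K^*$.

The main point is the inequality
\begin{equation}\label{edom}
\mu(Z)\le16(2/\alpha)^n\mu(Za)
\end{equation}
for Borel sets $Z$ and all $a\in G(\A)$ with $\alpha=|\det a|<1$. It
suffices to prove it for $\mu_S$, with $a\in G(K_S)$ and a compact set
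$F\subset G(K_S)$ in place of $Z$.

Let $k_p$ be the valuation of $\det x_p$, and let $\theta$ be the
image of $\mu|_{X_S}$ under $x\mapsto(x_S,(k_p)_{p\notin S})$. Suppose
that $p\ne p'$ lie outside $S$ and that $b\in G(K_S)$ satisfies
$\det b=\pi_p/\pi_{p'}$ in $C_S$. Let $\tau$ be the bijection from
$\{k_p\ge1\}$ onto $\{k_{p'}\ge1\}$ that replaces $x_S$, $k_p$,
$k_{p'}$ by $x_Sb$, $k_p-1$, $k_{p'}+1$. We claim that for
$D\subset\{k_p\ge1\}$
\begin{equation}\label{eswap}
\theta(\tau D)=\int_D\frac{\sigma_p(k_p-1)\,\sigma_{p'}(k_{p'}+1)}
{\sigma_p(k_p)\,\sigma_{p'}(k_{p'})}\,d\theta
\ge\frac12\Big(\frac{q_{p'}}{q_p}\Big)^{n-1}\theta(D).
\end{equation}
We may assume that $k_p$ and $k_{p'}$ are constant on $D$. According
to the pair of lattices $(\OO_p^nx_p,\OO_{p'}^nx_{p'})$, the preimage
of $D$ in $X_S$ splits into $\sigma_p(k_p)\sigma_{p'}(k_{p'})$ parts.
They have equal measure, being right translates of each other by
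elements of $H(K_p)\times H(K_{p'})$. The preimage of $\tau D$ splits
in the same way. Choose $u\in(\R^S)^*$ such that
$g=b\,\diag(u\pi_p^{-1}\pi_{p'},1,\dots,1)$ has determinant in $K^*$.
Right translation by $g$ maps the part given by the matrices
$\diag(\pi_p^{k_p},1,\dots,1)$ and
$\diag(\pi_{p'}^{k_{p'}},1,\dots,1)$ onto one of the parts for
$\tau D$. This proves the equality in (\ref{eswap}). The inequality
holds because $q^{n-1}\le\sigma_p(k+1)/\sigma_p(k)\le2q^{n-1}$ by
(\ref{esigma}).

Now we average over $p$ and $p'$. Let $U\subset G(K_S)$ be a compact
neighbourhood of $a$ on which $\alpha/2<|\det b|<1$. The set $\det U$
has non-empty interior in $C_S$, so it supports a continuous function
$\psi\ge0$ of integral one. Put
$$
\kappa(p,p')=\psi(\pi_p/\pi_{p'})\frac{\log q_p}{q_p}.
$$
If $\kappa(p,p')>0$, then there is a map $\tau$ as above with
$b\in U$, and $\alpha/2<q_{p'}/q_p<1$. Apply (A) to $\psi$ and to
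$c\mapsto\psi(c^{-1})$. We obtain $T_0$ such that
\begin{equation}\label{edeg}
\sum_{p'}\kappa(p,p')\ge\frac\alpha4\ \ \hbox{if}\ q_p>T_0,\qquad
\sum_p\kappa(p,p')\le2\ \ \hbox{if}\ q_{p'}>\frac{\alpha T_0}2.
\end{equation}
For $T>T_0$ let $\omega$ be the number of places $p\notin S$ with
$q_p\le T$ and $k_p\ge1$, and let $\omega_0$ be the number of those
among them with $q_p>T_0$. If $T_0<q_p\le T$ and $\kappa(p,p')>0$,
then $q_{p'}\le T$, and $1\le\omega\circ\tau\le\omega+1\le2\omega$ on
$\{k_p\ge1\}$. So (\ref{eswap}) gives
$$
\int_{x_S\in F,\ k_p\ge1}\frac{d\theta}\omega\le
4\Big(\frac2\alpha\Big)^{n-1}
\int_{x_S\in FU,\ k_{p'}\ge1}\frac{d\theta}\omega.
$$
Multiply by $\kappa(p,p')$ and sum over all such pairs. By
(\ref{edeg}),
$$
\frac\alpha4\int_{x_S\in F,\ \omega\ge1}\frac{\omega_0}\omega\,d\theta
\le8\Big(\frac2\alpha\Big)^{n-1}\mu_S(FU).
$$
Almost everywhere infinitely many $k_p$ are positive, so
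$\omega_0/\omega\to1$ as $T\to\infty$. Thus
$\mu_S(F)\le16(2/\alpha)^n\mu_S(FU)$. Shrinking $U$ to $a$, we get
(\ref{edom}).

The measures $\mu$ and $Z\mapsto\mu(Za)$ are both $G(K)$-invariant and
ergodic, so by (\ref{edom}) they are proportional. The elements with
$|\det a|<1$ generate $G(\A)$. Hence $\mu(Za)=\chi(a)\mu(Z)$ for a
continuous homomorphism $\chi\colon G(\A)\to\RR^*_+$. It factors
through the determinant and $\A^*/K^*$, and the idele classes of norm
one form a compact group. So $\chi=|\det|^\beta$ for some real
$\beta$, and each $\mu_S$ is a multiple of $|\det x|^{\beta-n}dx$.
Since $\mu$ is Radon and non-zero, the series
$\sum_k\sigma_p(k)q^{-k\beta}$ converges, that is, $\beta>n-1$. It
follows that $\mu$ is a multiple of $\mu_\beta$. Finally, $\beta\le n$
by (\ref{eexp}) with $t=0$.
\end{verif}

\medskip

To pass to arbitrary matrices we need to know that the rank cannot
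vary from place to place.

\medskip\noindent
{\sc Lemma 4.} {\it Let $\mu$ be a $G(K)$-invariant Radon measure on
$M_{n,l}(\A)$. Then for a.e.\ $x$ and every $j$, the rank of the first
$j$ rows of $x_v$ does not depend on $v$.}

\medskip
\begin{verif}
First let $n=1$, and let $v\ne v'$ be two places. Consider a compact
set
$$
Z=\{x\,|\,x_v=0,\ \|x_{v''}\|_{v''}\le c_{v''}\ \hbox{for all}\ v''\},
$$
where $c_{v''}=1$ for almost all $v''$. By strong approximation there
is $a\in K^*$ with $|a|_{v'}<1$ and $|a|_{v''}\le1$ for all
$v''\ne v$. The sets $a^iZ$ decrease and have the same finite measure,
and $x_{v'}=0$ on their intersection. So almost everywhere $x_v=0$
implies $x_{v'}=0$.

In general we use induction on $j$. Fix all rows except the $j$-th,
and let $\nu$ be the conditional measure of the $j$-th row on $\A^l$.
Let $\Delta$ and $W$ be the closures of the $K$-span and of the
$\A$-span of the first $j-1$ rows. Then $\nu$ is invariant under $K^*$
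and under translations by $\Delta$. The group $W/\Delta$ is compact,
because $\A/K$ is compact. The module $W$ consists of the vectors that
lie in the span of these rows at every place. By the inductive
assumption the local spans have a common dimension $i$, so
$W\cong\A^i$ and $\A^l/W\cong\A^{l-i}$. Hence $K^*$ preserves the Haar
measure of $W$, and so also that of $\Delta$. Therefore $\nu$ induces
a $K^*$-invariant Radon measure on $\A^l/\Delta$, whose image in
$\A^l/W$ is again Radon. By the case $n=1$, almost surely the $j$-th
row lies in the span of the preceding ones either at all places or at
none.
\end{verif}

\medskip
\begin{verif}[Proof of Theorem]
Let $\mu$ be non-zero and ergodic. The kernels of the maps
$x_v\colon K_v^l\to K_v^n$ are invariant, hence a.e.\ constant, and by
Lemma~4 they have a common codimension $r$. Since $\GL_l(\OO_p)$ is
transitive on subspaces of a given dimension, after a right
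translation the last $l-r$ columns of $x$ vanish. So we may assume
that $l=r\le n$ and that all $x_v$ are injective.

The closed subgroup $\Delta(x)=\{\eta\in\A^r\,|\,x\eta\in K^n\}$ is
also invariant. The condition that it meets a given compact set is
closed in $x$, and countably many such conditions determine it. So it
is a.e.\ equal to a fixed $K$-vector space $\Delta$, which $x$ maps
isomorphically onto $R(x)$. Let the columns of $\eta\in M_{r,s}(\A)$
form a basis of $\Delta$. Since $x\eta$ is a rational matrix of rank
$s$, the matrix $\eta$ has a left inverse over $\A$. It can therefore
be completed to an element of $\GL_r(\A)$. After another right
translation we have $\Delta=K^s\oplus0$.

Now the first $s$ columns of $x$ are rational and independent. So
$\mu$ is the sum over $G(K)/G_s(K)$ of the translates of its
restriction to the matrices (\ref{eslice}), and this restriction is
invariant and ergodic under (\ref{eaction}). If $d\eta\in K^{n-s}$ for
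some $\eta\in\A^{r-s}$, then $(-b\eta,\eta)\in\Delta$, whence
$\eta=0$. Thus all $d_v$ are injective and $R(d)=0$. By Pontryagin
duality this also means that the group of rows $K^{n-s}d$ is dense in
$\A^{r-s}$. So the conditional measure of $b$ given $d$ is a Haar
measure. The restriction of $\mu$ is then the product of a Haar
measure and an ergodic $\GL_{n-s}(K)$-invariant Radon measure in the
variable $d$. If $s=r$ we are done, and otherwise the problem is
reduced to the case $s=0$. For $r=n$ that case is Proposition~2.

Together with (\ref{eexp}) for $t=1$ and the ergodic decomposition,
the part already proved gives the following, for matrices of any size.

\smallskip\noindent
($**$) {\it For any $G(K)$-invariant Radon measure on $M_n(\A)$ and
a.e.\ $x\in X$, the sum of $1/q_p$ over the places with
$x_p\notin G(\OO_p)$ is finite.}

\smallskip

It remains to show that $\mu$ is a Haar measure when $s=0$ and
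$1\le r<n$. Append to $x$ a matrix $y\in M_{n,n-r}(\A)$ distributed
according to a Haar measure. Then $(x,y)\in X$ almost everywhere. We
claim that $R(x,y)=0$ almost everywhere as well.

Fix a non-zero column $\xi\in K^n$. Suppose first that
$\xi\in x_vK_v^r$ for all $v$. Then an equality $\xi=x\eta'+y\eta''$
forces $\eta''=0$, contrary to $R(x)=0$. Suppose next that
$\xi\notin x_vK_v^r$ for some $v$. Choose $\gamma\in G(K)$ such that
$\gamma\xi$ is the last basis vector and the first $r$ rows of
$\gamma x_v$ are independent. There are only countably many $\gamma$,
so outside a null set we may apply Lemma~4 to $\gamma x$: these rows
are independent at all places. Their conditional measure, given the
other rows, is a $\GL_r(K)$-invariant Radon measure on $M_r(\A)$. By
($**$), the matrix $(x_p,\xi)$ is therefore integral and of rank $r+1$
modulo $p$ for a set of places with $\sum1/q_p=\infty$. At such a
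place, for uniformly distributed integral $y_p$, the matrix
$(x_p,y_p)$ is singular modulo $p$ with probability at least $1/q$.
Given this, its columns span a random proper subspace of the quotient
of ${\mathbb F}_q^n$ by the columns of $x_p$, and this subspace misses
the image of $\xi$ with probability at least $1/2$. By the
Borel-Cantelli lemma, for a.e.\ $y$ we have
$\xi\notin(x_p,y_p)\OO_p^n$ for infinitely many $p$. So
$\xi\notin R(x,y)$, and the claim is proved.

By Proposition~1 the product of $\mu$ and the Haar measure is
$H(\A)$-invariant, hence so is $\mu$. Since $r<n$, the group $H(K_S)$
is transitive on the matrices in $M_{n,r}(K_S)$ having rank $r$ at all
$v\in S$. So every $\mu_S$ is a multiple of the additive Haar measure,
and the same is true of $\mu$.

Conversely, consider $\mu_{s,\beta}$, and let $\mu'$ be the
distribution of $d$ in (\ref{eslice}). Almost everywhere all $d_v$ are
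injective and $R(d)=0$. By what we have proved, and by (\ref{eexp})
when $r=n$, almost all ergodic components of $\mu'$ are multiples of
$\mu'$. So $\mu'$ is ergodic. Since $K^{n-s}d$ is dense, a function
invariant under (\ref{eaction}) does not depend on $b$. Hence
$\mu_{s,\beta}$ is ergodic.

Finally, for any right translate of $\mu_{s,\beta}$ and a.e.\ $x$ we
have $s=\dim R(x)$, and $r$ is the rank of $x_v$. If $r<n$ then
$\beta=r$. If $r=n$, then by (\ref{eexp}) the number $n-\beta$ is the
infimum of those $t\ge0$ for which the sum of $q_p^{-t}$, over the
places where $x_p$ has rank less than $n$ modulo $p$, converges.
\end{verif}

\medskip\noindent
{\sc Corollary.} {\it Up to positive scalars, the non-zero extremal
densely defined lower semicontinuous traces on $C_0(\A)\rtimes K^*$
are:
\begin{list}{}{}
\item{\rm(i)} the characters of $K^*$, composed with evaluation at
$0\in\A$;
\item{\rm(ii)} the operator traces in the representations on
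$\ell^2(K^*a)$, $a\in\A^*/K^*$;
\item{\rm(iii)} the traces defined by the measures $\mu_\beta$,
$\beta\in(0,1]$, which generate factors of type {\rm II}$_\infty$.
\end{list}}

\begin{verif}
By \cite[Theorem~1.3]{N3}, extended to weights in~\cite{Ch}, such
traces correspond to invariant Radon measures together with
equivariant measurable fields of tracial states on the C$^*$-algebras
of the stabilizers. The measure of an extremal trace is ergodic. For
$n=l=1$, Theorem lists the point mass $\mu_{0,0}$ at zero, the
translates of the counting measure $\mu_{1,1}$ on $K^*$, and the
measures $\mu_{0,\beta}=\mu_\beta$ with $0<\beta\le1$. The stabilizer
of zero is $K^*$, and all other stabilizers are trivial. The measures
$\mu_\beta$ are infinite and non-atomic, which gives the type.
\end{verif}

\medskip\noindent
{\sc Remarks.}

\noindent (i) The case $K=\QQ$, $n=l=1$ contains the theorem of Bost
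and Connes for $\beta\in(0,1]$. Let $\mu$ be the measure on the finite
adeles attached to a KMS$_\beta$-state, as in~\cite{N1}. Take the
product of $t^{\beta-1}dt$ on $\RR^*_+$ with $\mu$, and add its image
under $-1$. This is a $\QQ^*$-invariant Radon measure on $\A$. It
vanishes on $\{0\}$, and also on $\A^*$, because
$\sum_kk^{-\beta}$ diverges. So it is an integral of measures
$\mu_{\beta'}$, and homogeneity in $t$ forces $\beta'=\beta$. This is
the uniqueness of the KMS$_\beta$-state, and the ergodicity of
$\mu_\beta$ on $\A$ says that the state has type III$_1$.

\smallskip\noindent (ii) For $n=1$ the proof uses neither Lemmas 1--3
nor (B) and (C). Statement (A) holds also for function fields, with
$S$ any non-empty finite set of places, by Chebotarev's theorem (see
\cite[Section~4]{LN}). So Theorem for $n=1$ and Corollary are valid
for all global fields.

\smallskip\noindent (iii) Let $n\ge2$, and let $\delta$ be a
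non-invertible adele with no zero coordinate. Proposition~1 shows
that, up to a scalar, there is at most one non-zero
$\SL_n(K)$-invariant Radon measure concentrated on
$\{x\in X^\circ\,|\,\det x=\delta\}$. This holds however sparse the
infinite set of primes dividing $\delta$ may be.

\smallskip\noindent (iv) For $K=\QQ$ and $n=1$, the appearance of the
exponent $\beta$ in Proposition~2 has a counterpart in analytic number
theory. Hildebrand and Tenenbaum~\cite{HT} proved by the saddle point
method that the number $\Psi(x,y)$ of integers up to $x$ with no prime
factor above $y$ satisfies $\Psi(cx,y)\sim c^{\alpha(x,y)}\Psi(x,y)$
for fixed $c\ge1$ and $x\ge y\to\infty$. The saddle point
$\alpha(x,y)$ plays the role of the inverse temperature.

\begin{thebibliography}{ANSS}

\bibitem[ANSS]{ANSS} J. Aaronson, H. Nakada, O. Sarig, R. Solomyak,
{\it Invariant measures and asymptotics for some skew products},
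Israel J. Math. {\bf 128} (2002), 93--134.

\bibitem[B]{B} B. Blackadar, {\it The regular representation of
restricted direct product groups}, J. Funct. Anal. {\bf 25} (1977),
267--274.

\bibitem[BC]{BC} J.-B. Bost, A. Connes, {\it Hecke algebras, type III
factors and phase transitions with spontaneous symmetry breaking in
number theory}, Selecta Math. {\bf 1} (1995), 411--457.

\bibitem[BT]{BT} C. Bruce, T. Takeishi, {\it On the C$^*$-algebra
associated with the full adele ring of a number field},
arXiv:2209.10857.

\bibitem[Ch]{Ch} J. Christensen, {\it The structure of KMS weights on
\'etale groupoid C$^*$-algebras}, J. Noncommut. Geom. {\bf 17} (2023);
arXiv:2005.01792.

\bibitem[COU]{COU} L. Clozel, H. Oh, E. Ullmo, {\it Hecke operators
and equidistribution of Hecke points}, Invent. Math. {\bf 144} (2001),
327--351.

\bibitem[C]{C} A. Connes, {\it Trace formula in noncommutative
geometry and the zeros of the Riemann zeta function}, Selecta Math.
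{\bf 5} (1999), 29--106.

\bibitem[CM]{CM} A. Connes, M. Marcolli, {\it From physics to number
theory via noncommutative geometry}, in: Frontiers in Number Theory,
Physics, and Geometry I, Springer, 2006.

\bibitem[D]{D} S. G. Dani, {\it Invariant measures of horospherical
flows on noncompact homogeneous spaces}, Invent. Math. {\bf 47}
(1978), 101--138.

\bibitem[G]{G} R. Godement, {\it Domaines fondamentaux des groupes
arithm\'etiques}, S\'eminaire Bourbaki 1962/63, Exp.~257.

\bibitem[GMO]{GMO} A. Gorodnik, F. Maucourant, H. Oh, {\it Manin's and
Peyre's conjectures on rational points and adelic mixing}, Ann. Sci.
\'Ec. Norm. Sup\'er. {\bf 41} (2008); numbering as in
arXiv:math/0601127.

\bibitem[HT]{HT} A. Hildebrand, G. Tenenbaum, {\it On integers free of
large prime factors}, Trans. Amer. Math. Soc. {\bf 296} (1986),
265--290.

\bibitem[KM]{KM} D. Kleinbock, G. Margulis, {\it On effective
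equidistribution of expanding translates of certain orbits in the
space of lattices}, in: Number Theory, Analysis and Geometry,
Springer, 2012.

\bibitem[LLN1]{LLN1} M. Laca, N. S. Larsen, S. Neshveyev, {\it Phase
transition in the Connes-Marcolli $\GL_2$-system}, J. Noncommut. Geom.
{\bf 1} (2007), 397--430.

\bibitem[LLN2]{LLN2} M. Laca, N. S. Larsen, S. Neshveyev, {\it On
Bost-Connes type systems for number fields}, J. Number Theory
{\bf 129} (2009), 325--338.

\bibitem[LR]{LR} M. Laca, I. Raeburn, {\it The ideal structure of the
Hecke C$^*$-algebra of Bost and Connes}, Math. Ann. {\bf 318} (2000),
433--451.

\bibitem[LN]{LN} J. C. Lagarias, S. Neshveyev, {\it Ergodicity of the
action of $K^*$ on ${\mathbb A}_K$}, Int. Math. Res. Not. (2014);
arXiv:1211.3256.

\bibitem[La]{La} S. Lang, {\it Algebraic Number Theory}, 2nd ed.,
Springer, 1994.

\bibitem[N1]{N1} S. Neshveyev, {\it Ergodicity of the action of the
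positive rationals on the group of finite adeles and the Bost-Connes
phase transition theorem}, Proc. Amer. Math. Soc. {\bf 130} (2002),
2999--3003.

\bibitem[N2]{N2} S. Neshveyev, {\it Von Neumann algebras arising from
Bost-Connes type systems}, Int. Math. Res. Not. (2011);
arXiv:0907.1456.

\bibitem[N3]{N3} S. Neshveyev, {\it KMS states on the C$^*$-algebras
of non-principal groupoids}, J. Operator Theory {\bf 70} (2013),
513--530.

\bibitem[Sa]{Sa} O. Sarig, {\it Invariant Radon measures for horocycle
flows on Abelian covers}, Invent. Math. {\bf 157} (2004), 519--551.

\bibitem[Sh]{Sh} Y. Shen, {\it The $\GL_n$-Connes-Marcolli systems},
arXiv:1609.08727.

\bibitem[SY]{SY} O. N. Solan, Y. Yifrach, {\it Tori approximation of
families of diagonally invariant measures}, arXiv:2301.00721.

\end{thebibliography}

\end{document}
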